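\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cfin}{C_{\mathrm{fin}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[$K$-theory for arbitrary separated graphs]{$K$-theory for the tame and partially tame C*-algebras of an arbitrary separated graph}
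\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(E,C)$ be a separated graph, and let $\pi$ be the quotient map from its C*-algebra $C^*(E,C)$ onto its tame C*-algebra $\OO(E,C)$. Assuming that every set in $C$ is finite, Ara and Exel proved that $K_1(\pi)$ is bijective and that $K_0(\pi)$ is split injective with torsion-free cokernel, the cokernel being free if $E$ is finite. We remove both finiteness assumptions. In particular, the cokernel is always free. It has an explicit basis indexed by finite labelled trees, and it vanishes only when $\pi$ is an isomorphism. For countable graphs the decomposition comes from a $KK$-equivalence. We prove the same results for a family of intermediate quotients, in which only a prescribed hereditary and saturated set of reduced words is required to consist of partial isometries. An example shows that they fail for arbitrary sets of words.
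\end{abstract}

\maketitle

\section{Introduction}

In a \emph{separated graph} $(E,C)$, the edges of a directed graph $E$ arriving at each vertex $v$ are sorted into classes. We write $C_v$ for the resulting partition of $r^{-1}(v)$, and $C=\bigsqcup_v C_v$. Ara and Goodearl \cite{AG2} defined a C*-algebra $C^*(E,C)$ by imposing the Cuntz--Krieger relations on each class separately. A product of its generators may fail to be a partial isometry. The \emph{tame C*-algebra} $\OO(E,C)$ of Ara and Exel \cite{AE} is the largest quotient in which this failure does not occur. It is a partial crossed product of a commutative C*-algebra by a free group (\cite{AE}, \cite{ABC2}).

\medskip

The $K$-theory of these algebras is known when $(E,C)$ is \emph{finitely separated}, that is, when all classes are finite. That of $C^*(E,C)$ was found in \cite[Theorem 5.2]{AG2}. By \cite[Theorem 1.1]{AEK}, the quotient map $\pi\colon C^*(E,C)\to\OO(E,C)$ is an isomorphism on $K_1$, and
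$$K_0(\OO(E,C))\cong K_0(C^*(E,C))\oplus H$$
for a torsion-free group $H$, which is free when $E$ is finite. For an infinite graph, $H$ is obtained there as a direct limit of free groups, which leaves its freeness undecided. Graphs with an infinite class are not covered by either computation.

We determine the $K$-theory for all separated graphs. Let $\Cfin$ be the set of finite classes, and define
\begin{equation}\label{eq:partial}
\partial\colon\Z^{(\Cfin)}\to\Z^{(E^0)},\qquad
\partial(\delta_X)=\delta_v-\sum_{e\in X}\delta_{s(e)}\quad (X\in C_v).
\end{equation}
Choose a \emph{distinguished} edge in each finite class. Consider the finite directed trees $T$ with at least one edge, labelled by a graph homomorphism $T\to E$, such that
\begin{itemize}
\item distinct edges with the same source have distinct labels;
\item distinct edges with the same range have labels in distinct classes;
\item every leaf is the source of an edge whose label is not distinguished.
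\end{itemize}
Let $W$ be the set of isomorphism classes of these labelled trees. Each $T\in W$ determines a product of commuting range projections in $\OO(E,C)$, whose $K_0$-class we denote by $[T]$ (Definition \ref{def:W}).

\begin{theorem}\label{thm:main}
Let $(E,C)$ be any separated graph.
\begin{enumerate}
\item The map $K_0(\pi)$ is injective, $K_0(C^*(E,C))\cong\coker\partial$, and
$$K_0(\OO(E,C))=\pi_*K_0(C^*(E,C))\oplus H,$$
where $H$ is a free abelian group with basis $\{[T]:T\in W\}$.
\item The map $K_1(\pi)$ is an isomorphism, and $K_1(\OO(E,C))\cong\ker\partial$.
\item We have $H=0$ if and only if $\pi$ is an isomorphism.
\item If $E$ is countable, then $C^*(E,C)$ and $\OO(E,C)$ satisfy the UCT, and $\pi$ extends to a $KK$-equivalence from $C^*(E,C)\oplus c_0(W)$ to $\OO(E,C)$.
\end{enumerate}
\end{theorem}

This is one case of a more general result. Let $P$ be a set of reduced words in the edges and their adjoints, subject to the two closure conditions of Definition \ref{def:P}, and let $\OO_P$ be the quotient of $C^*(E,C)$ in which the words in $P$ are made partial isometries. Then Theorem \ref{thm:main} holds for $\OO_P$, with $W$ replaced by the set of those trees whose geodesics are all labelled by words in $P$ (Theorem \ref{thm:general} and Corollary \ref{cor:detect}). We also allow the summation relation to be dropped for any collection of classes. Some condition on the words is necessary: Example \ref{ex:pump} gives five words on a finite graph for which $K_1$ changes.

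\medskip

The proof does not use the multiresolutions of \cite{AEK}, or the computation in \cite{AG2}. We pass to a covering forest, compute the $K$-theory there by removing one leaf at a time, and descend with the Pimsner--Voiculescu sequence. Freeness of $H$ and invariance of $K_1$ then have a common cause: the free group permutes freely the trees that index the additional generators upstairs.

Several ingredients come from earlier work. The use of a skew product follows the treatment of ordinary graphs in \cite{KP} and \cite{RS}; see \cite{ABC1} for skew products of separated graphs. Our trees are unrooted versions of the Munn trees of Ara, Buss and Dalla Costa \cite{ABC2}. In \cite{ABC3} those authors use rooted trees and distinguished edges to give linear bases of tame Leavitt path algebras. The homotopy in Lemma \ref{lem:adjoin} is adapted from Cuntz's argument for free products \cite{Cu1}. Two special cases of Theorem \ref{thm:general} also have precedents. The tame algebra of a countable graph with no summation relations at all is an inverse semigroup algebra, whose reduced version falls under Li's formula \cite{Li}, and Example \ref{ex:coxeter} recovers the $K$-theory of right-angled Coxeter groups (see \cite{KLL}). General tools for related groupoids are developed in \cite{LM} and \cite{St}.

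\medskip

\noindent{\bf Contents.} Section \ref{sect:prelim} defines the algebras $\OO_P$. Section \ref{sect:trees} attaches $K_0$-classes to trees. Forests are treated in Section \ref{sect:forests}, which contains most of the work, and arbitrary graphs in Section \ref{sect:general}, where we also deal with the reduced tame algebra. Section \ref{sect:size} discusses the size of $H$, completes the proof of Theorem \ref{thm:main}, and gives the examples.

\section{Preliminary definitions}\label{sect:prelim}

Arrows are oriented as in \cite{AEK}. Graphs need not be countable, and homomorphisms of C*-algebras need not be unital. Matrix units are denoted by $\eps_{xy}$. We will repeatedly use the following standard fact about partial isometries $u,w$:
\begin{equation}\label{eq:pi}
uw\text{ is a partial isometry}\iff u^*u\text{ commutes with }ww^*.
\end{equation}

\begin{definition}[cf.\ \cite{AG}, \cite{AG2}, \cite{AE}]
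Let $(E,C)$ be a separated graph and let $S\subseteq\Cfin$. Then $C^*(E,C,S)$ is the universal C*-algebra generated by mutually orthogonal projections $v\in E^0$ and elements $e\in E^1$, such that $r(e)e=e=es(e)$ and
\begin{align*}
e^*f&=\delta_{e,f}\,s(e) &&(e,f\in X\in C),\\
v&=\textstyle\sum_{e\in X}ee^* &&(X\in C_v\cap S).
\end{align*}
Let $U$ be the semigroup generated by the edges and their adjoints. The quotient of $C^*(E,C,S)$ by the relations $[uu^*,ww^*]=0$, for $u,w\in U$, is denoted by $\OO(E,C,S)$. For $S=\Cfin$ these algebras are $C^*(E,C)$ and $\OO(E,C)$.
\end{definition}

From now on $\partial$ denotes the restriction of (\ref{eq:partial}) to $\Z^{(S)}$, and $G_E=\coker\partial$. The rule $\delta_v\mapsto[v]$ defines a homomorphism $G_E\to K_0(C^*(E,C,S))$.

A \emph{letter} is a symbol $e$ or $e^*$ with $e\in E^1$, where $r(e^*)=s(e)$ and $s(e^*)=r(e)$. A \emph{walk} is a word $\gamma=a_1\cdots a_n$ in the letters with $s(a_i)=r(a_{i+1})$. It goes from $s(\gamma)=s(a_n)$ to $r(\gamma)=r(a_1)$. Vertices are walks of length zero. A walk is \emph{reduced} if it has no subword $ee^*$ or $e^*e$. A reduced walk is \emph{admissible} if it has no subword $e^*f$ with $e,f$ in the same class. We also regard walks as elements of $C^*(E,C,S)$, where a reduced walk which is not admissible is zero.

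\begin{definition}\label{def:P}
A \emph{taming set} for $(E,C,S)$ is a set $P$ of admissible walks with the following properties.
\begin{enumerate}
\item[(P1)] $P$ contains all walks of length at most one, and it is closed under taking adjoints and subwalks.
\item[(P2)] If $\mu e\in P$ and $e,f\in X\in S$, then $\mu f\in P$.
\end{enumerate}
The \emph{partially tame algebra} $\OO_P=\OO_P(E,C,S)$ is the quotient of $C^*(E,C,S)$ by the relations $\gamma\gamma^*\gamma=\gamma$, for $\gamma\in P$. The quotient map is denoted by $\pi_P$.
\end{definition}

For $1\le n\le\infty$, the admissible walks of length at most $n$ form a taming set $P_n$. Clearly $\OO_{P_1}=C^*(E,C,S)$, and we will see in Lemma \ref{lem:tame} that $\OO_{P_\infty}=\OO(E,C,S)$.

\begin{notation}
Suppose that $(E,C,S)$ and $P$ are fixed. Every subgraph $F\subseteq E$ inherits the nonempty classes $X\cap F^1$, the set $\{X\in S:X\subseteq F^1\}$, and the taming set of those walks in $P$ which lie in $F$. We write $A_F$ for the resulting partially tame algebra, and $G_F$ for the resulting cokernel. Each defining relation involves finitely many generators, so
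\begin{equation}\label{eq:limit}
\OO_P=A_E=\varinjlim A_F,\qquad G_E=\varinjlim G_F,
\end{equation}
where $F$ runs over the finite subgraphs of $E$.
\end{notation}

A separable C*-algebra \emph{satisfies the UCT} if it is $KK$-equivalent to a commutative one. This property passes to finite direct sums, direct summands and Morita equivalent algebras. A $KK$-class between two such algebras is invertible as soon as it induces isomorphisms in $K$-theory \cite{RoS}.

\section{Trees and their projections}\label{sect:trees}

A directed graph is called a \emph{tree} or a \emph{forest} if its underlying undirected multigraph is one. A \emph{leaf} is a vertex incident to exactly one edge. A \emph{labelled tree} is a finite nonempty tree $T$ with a graph homomorphism $T\to E$. For $x,y\in T^0$, let $\gamma_{xy}$ be the label of the reduced walk in $T$ from $y$ to $x$. We call $T$ a \emph{$P$-tree} if every $\gamma_{xy}$ belongs to $P$.

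\begin{lemma}\label{lem:tree}
Let $T$ be a labelled tree and let $o\in T^0$. Assume that $\gamma_{ox}$ is a partial isometry in $\OO_P$ for every $x\in T^0$, and put $d_x=\gamma_{ox}\gamma_{ox}^*$.
\begin{enumerate}
\item[(a)] The label of any walk in $T$ from $x$ to $o$ is equal in $\OO_P$ to $d\gamma_{ox}$, where $d$ is a product of projections $d_y$.
\item[(b)] If all the $\gamma_{xy}$ are partial isometries, then the $d_x$ commute, and the equivalence class of the projection $p_{T,o}=\prod_{x\in T^0}d_x$ does not depend on $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on the length, it is enough to consider $\gamma_{oy}a$, where $a=\gamma_{yx}$ and $x,y$ are adjacent. Either $\gamma_{oy}a=\gamma_{ox}$, or $\gamma_{oy}=\gamma_{ox}a^*$. In the second case (\ref{eq:pi}) gives
$$\gamma_{oy}a=\gamma_{ox}a^*a=\gamma_{ox}a^*a\gamma_{ox}^*\gamma_{ox}=d_y\gamma_{ox}.$$

(b) Let $m$ be the median of $o,x,y$, and put $\alpha=\gamma_{om}$, $\mu=\gamma_{mx}$, $\nu=\gamma_{my}$. Since $\alpha\mu$, $\alpha\nu$ and $\mu^*\nu$ are partial isometries, the projections $\alpha^*\alpha$, $\mu\mu^*$ and $\nu\nu^*$ commute. Hence $d_xd_y=\alpha\mu\mu^*\nu\nu^*\alpha^*=d_yd_x$.

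Now take an edge of $T$ from $o'$ to $o$, with label $e$, and put $d'_x=\gamma_{o'x}\gamma_{o'x}^*$. Then $ed'_xe^*$ equals $d_x$ if $x$ is on the same side of this edge as $o'$, and it equals $ee^*d_xee^*=d_{o'}d_x$ otherwise. As $e^*e=s(e)$, we obtain $ep_{T,o'}e^*=p_{T,o}$, and these two projections are equivalent. The claim follows because $T$ is connected.
\end{proof}

\begin{lemma}\label{lem:tame}
We have $\OO_{P_\infty}=\OO(E,C,S)$.
\end{lemma}

\begin{proof}
By (\ref{eq:pi}), the relations defining $\OO(E,C,S)$ hold in a quotient exactly when all elements of $U$ are partial isometries there. So it suffices to show that every walk is a partial isometry in $\OO_{P_\infty}$. This is clear for reduced walks, which are admissible or zero. Lift an arbitrary walk to a finite subtree $T$ of the universal cover of a component of $E$. Reduced walks in $T$ have reduced labels, so both parts of Lemma \ref{lem:tree} apply. They express the given walk as $d\gamma$, where $\gamma$ is a partial isometry and $d$ is a projection commuting with $\gamma\gamma^*$.
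\end{proof}

\begin{definition}\label{def:W}
For a $P$-tree $T$, put $[T]=[p_{T,o}]\in K_0(\OO_P)$. Choose an edge $e_X\in X$ for each $X\in S$, and call these edges \emph{distinguished}. A leaf of $T$ is \emph{essential} if it is the source of its edge and the label of that edge is not distinguished. Let $W_P$ be the set of isomorphism classes of $P$-trees which have at least one edge and whose leaves are all essential. Define
$$\Phi\colon G_E\oplus\Z^{(W_P)}\to K_0(\OO_P),\qquad \delta_v\mapsto[v],\quad\delta_T\mapsto[T].$$
\end{definition}

A tree in $W_P$ has at least two edges, so $W_{P_1}=\emptyset$. For $S=\Cfin$, the set $W_{P_\infty}$ is the set $W$ of the introduction.

\begin{lemma}\label{lem:reduce}
The image of $\Phi$ contains $[T]$ for every $P$-tree $T$.
\end{lemma}

\begin{proof}
We use induction on the number of edges and, when that is fixed, on the number of inessential leaves. If there is no inessential leaf, then $T$ is a single vertex or belongs to $W_P$. Otherwise let $\ell$ be an inessential leaf with neighbour $o$, and let $T'$ be obtained by deleting $\ell$ and its edge. If $\ell$ is the range of its edge, then $p_{T,o}=p_{T',o}$, because $e^*e=s(e)$. If not, the edge has label $e_X$ for some $X\in S$. For $f\in X$, let $T_f$ be obtained by relabelling this edge by $f$, and $\ell$ by $s(f)$. It is a $P$-tree by (P1) and (P2), and $p_{T_f,o}=p_{T',o}ff^*$. Therefore
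$$[T]=[T']-\sum_{f\in X\setminus\{e_X\}}[T_f],$$
and the induction hypothesis applies to every term on the right.
\end{proof}

\section{$K$-theory for separated forests}\label{sect:forests}

Throughout this section $E$ is a forest, and $C$, $S$ and $P$ are arbitrary. The labelling of a $P$-tree is then injective, because a reduced walk of positive length in $E$ has distinct endpoints. We therefore regard $P$-trees as subtrees of $E$.

A \emph{configuration} is a possibly infinite subtree $\xi\subseteq E$ with the following properties at every $x\in\xi^0$: all edges with source $x$ belong to $\xi$, and each $X\in C_x$ contains at most one edge of $\xi$, and exactly one if $X\in S$. Send the vertices $x$ and edges $e$ of $\xi$ to $\eps_{xx}$ and $\eps_{r(e),s(e)}$, and send all other generators to zero. This defines a homomorphism $A_E\to\KK(\ell^2(\xi^0))$. The induced map $\tau_\xi\colon K_0(A_E)\to\Z$ satisfies
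$$\tau_\xi[T]=\begin{cases}1&\text{if }T\subseteq\xi,\\0&\text{otherwise.}\end{cases}$$

Every $P$-tree $T$ can be completed to a configuration $\widehat T$. At each vertex $x$ of the tree built so far, add all missing edges with source $x$, and add $e_X$ for each $X\in C_x\cap S$ which does not yet meet the tree. Repeat this and take the union. No conflict arises, since in a forest each added edge brings its own new vertex. By construction,
\begin{equation}\label{eq:completion}
\text{each edge of $\widehat T$ outside $T$ points away from $T$ or is distinguished.}
\end{equation}
Taking $T=\{v\}$, we see that $[v]$ has infinite order in $K_0(A_E)$ for every vertex $v$.

\begin{lemma}\label{lem:dual}
For each $T\in W_P$ there is a homomorphism $\chi_T\colon K_0(A_E)\to\Z$ such that $\chi_T[v]=0$ for all $v\in E^0$ and $\chi_T[T']=\delta_{T,T'}$ for all $T'\in W_P$.
\end{lemma}

\begin{proof}
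Let $\Lambda$ be the set of leaves of $T$. For $J\subseteq\Lambda$, let $T_J$ be obtained by deleting the leaves in $J$ and their edges. It is a nonempty tree, as $T$ has at least two edges. Put
$$\chi_T=\sum_{J\subseteq\Lambda}(-1)^{|J|}\,\tau_{\widehat{T_J}}.$$

Suppose that $T'\in W_P$ is contained in $\widehat{T_J}$ but not in $T_J$. A vertex of $T'$ at maximal distance from $T_J$ is then a leaf of $T'$, and it is inessential by (\ref{eq:completion}). This is impossible. Thus $\tau_{\widehat{T_J}}[T']=1$ exactly when $T'\subseteq T_J$. The alternating sum therefore vanishes unless $T'$ lies in $T$ and contains $\Lambda$. In that case $T'=T$ and the sum is $1$.

For $\ell\in\Lambda$, let $X_\ell$ be the class of the edge at $\ell$. These classes are distinct, and they do not meet $T_\Lambda$. Let $R_\ell$ be the set of vertices outside $T_\Lambda$ whose geodesic to $T_\Lambda$ arrives through an edge of $X_\ell$. The sets $R_\ell$ are pairwise disjoint. At the neighbour of $\ell$, the presence of $\ell$ affects the completion only through the class $X_\ell$. So the completions of $T_J$ and $T_{J\cup\{\ell\}}$ have the same vertices outside $R_\ell$. Given $v\in E^0$, we can choose $\ell$ with $v\notin R_\ell$, since $|\Lambda|\ge2$. The terms of $\chi_T[v]$ then cancel in pairs.
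\end{proof}

The analytic part of the argument is contained in the next lemma.

\begin{lemma}\label{lem:adjoin}
Let $A$ and $D$ be separable unital C*-algebras, let $\iota\colon D\to A$ and $\rho\colon A\to M_n(D)$ be homomorphisms, and let $q\le\iota(1)$ be a projection in $A$. Assume that
$$\rho(\iota(d))=d\otimes\eps_{11}\quad(d\in D),\qquad\rho(q)=1\otimes\eps_{11}.$$
Let $B$ be the universal C*-algebra generated by $A$ and a projection $p\le q$ commuting with $\iota(D)$. Let $\alpha\colon A\to B$ be the canonical map, and define $\beta\colon D\to B$ by $\beta(d)=p\iota(d)$. Then $([\alpha],[\beta])\in KK(A\oplus D,B)$ is invertible.
\end{lemma}

\begin{proof}
A homomorphism defined on $B$ is the same as a pair $(\varphi,p')$, where $\varphi$ is a homomorphism defined on $A$ and $p'\le\varphi(q)$ is a projection commuting with $\varphi\iota(D)$. Consider
$$\kappa=(\id_A,0),\qquad\rho_0=(\rho,0),\qquad\rho_1=(\rho,1\otimes\eps_{11}).$$
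We have $\kappa\alpha=\id$, $\kappa\beta=0$, $\rho_0\alpha=\rho_1\alpha$, $\rho_0\beta=0$ and $\rho_1\beta(d)=d\otimes\eps_{11}$. Hence $([\kappa],[\rho_1]-[\rho_0])$ is a left inverse of $([\alpha],[\beta])$.

Write $\beta$ also for its matrix amplification, and put $\varphi=\alpha\oplus\beta\rho\colon A\to M_{1+n}(B)$, with rows and columns indexed by $0,\dots,n$. Then
$$\varphi(q)=q\otimes\eps_{00}+p\otimes\eps_{11},\qquad
\varphi\iota(d)=\iota(d)\otimes\eps_{00}+p\iota(d)\otimes\eps_{11}.$$
Let $R_t$ be a path of scalar projections in the upper left $2\times2$ block, from $\eps_{00}$ to $\eps_{11}$. We have $p\otimes R_t\le\varphi(q)$, and the product of $p\otimes R_t$ and $\varphi\iota(d)$, in either order, is $p\iota(d)\otimes R_t$. So $(\varphi,p\otimes R_t)$ is a homotopy from $\id_B\oplus\beta\rho_0$ to $\alpha\kappa\oplus\beta\rho_1$. It follows that $[\id_B]=[\alpha\kappa]+[\beta\rho_1]-[\beta\rho_0]$, so the left inverse is also a right inverse.
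\end{proof}

We now study the removal of a leaf. For a projection $q$ in a unital C*-algebra $B$, put
$$B\langle q\rangle=\diag(1,q)\,M_2(B)\,\diag(1,q).$$
It contains $B$ as a full corner. It is the universal C*-algebra generated by $B$ and an element $t$ such that $tt^*=q$ and $t1_B=0$, with $t=q\otimes\eps_{12}$.

\begin{lemma}\label{lem:leaf}
Let $E$ be a finite forest. Let $\ell$ be a leaf, with edge $e\in X\in C$ and neighbour $v$, and let $F$ be obtained by deleting $\ell$ and $e$. If $\ell=s(e)$, put $q=v-\sum_{f\in X\setminus\{e\}}ff^*\in A_F$.
\begin{enumerate}
\item[(a)] If $\ell=r(e)$, then $A_E=A_F\langle v\rangle$ when $X\in S$. When $X\notin S$, we have $A_E=A_F\langle v\rangle\oplus\C$, the last summand being spanned by $\ell-ee^*$.
\item[(b)] If $\ell=s(e)$ and $X\in S$, then $A_E=A_F\langle q\rangle$.
\item[(c)] If $\ell=s(e)$ and $X\notin S$, then $A_E=B\langle p\rangle$ with $p=ee^*$. Here $B$ is the universal C*-algebra generated by $A_F$ and a projection $p\le q$ which commutes with $\gamma\gamma^*$ whenever $e^*\gamma\in P$.
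\end{enumerate}
In each case $A_F\to A_E$ has a completely positive contractive left inverse.
\end{lemma}

\begin{proof}
We compare presentations. Let $t\in\{e,e^*\}$ be the letter from $\ell$ to $v$. Up to taking adjoints, a walk in $P$ involving $e$ has the form $t^*\gamma$, where $\gamma\in P$ lies in $F$ and has range $v$. By (\ref{eq:pi}), it is a partial isometry if and only if $tt^*$ commutes with $\gamma\gamma^*$.

In case (a) this is automatic, as $tt^*=v$. Also $X=\{e\}$, and $\ell-ee^*$ is a projection annihilating $A_F$, $e$ and $e^*$, which is required to vanish exactly when $X\in S$. In case (b), the graph relations involving $e$ and $\ell$ say that $tt^*=q$, $t1_{A_F}=0$ and $\ell=t^*t$. Commutation is again automatic, because (P2) gives $f^*\gamma\in P$ for all $f\in X\setminus\{e\}$, so that $\gamma\gamma^*$ already commutes with $q$ in $A_F$. In case (c) the graph relations only require $tt^*$ to be a projection below $q$, and the commutation relations are those defining $B$.

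For the last assertion, compress by $1-\ell$. In case (c), compose with the retraction $B\to A_F$ which sends $p$ to $0$.
\end{proof}

\begin{lemma}\label{lem:link}
Assume that we are in case (c) of Lemma \ref{lem:leaf}. For $x$ in the component of $v$ in $F$, let $\gamma_x$ be the reduced walk from $x$ to $v$. Let $L\subseteq F$ be the subtree with vertex set $\{x:e^*\gamma_x\in P\}$, put $D=vA_Lv$, and let $\iota\colon D\to A_F$ be the canonical map.
\begin{enumerate}
\item[(a)] $D$ is a full corner of a direct summand of $A_L$.
\item[(b)] There is $\rho$ such that $A_F,D,\iota,\rho,q$ satisfy the hypotheses of Lemma \ref{lem:adjoin}, and the algebras called $B$ in Lemmas \ref{lem:adjoin} and \ref{lem:leaf} coincide.
\item[(c)] If $K_0(A_L)$ is generated by classes of $P$-trees, then so is the subgroup $\beta_*K_0(D)$ of $K_0(A_E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1), $L$ is indeed a subtree containing $v$, and $\gamma_x\in P$ for $x\in L^0$. It contains no edge of $X$, since the walks in $P$ are admissible. Put $d_x=\gamma_x\gamma_x^*\in D$ for $x\in L^0$. The algebra $D$ is the closed span of the closed walks at $v$ in $L$. So it is generated by the $d_x$, by Lemma \ref{lem:tree}(a). This proves the second assertion in (b).

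\smallskip

(a) Consider the projection $z=\sum_{x\in L^0}\gamma_x^*\gamma_x\in A_L$. If $\gamma_y=\gamma_xa$ for a letter $a$ of $L$, then (\ref{eq:pi}) gives
$$az=aa^*\gamma_x^*\gamma_xa=\gamma_x^*\gamma_xa=za.$$
Thus $z$ is central. It dominates $v$ and belongs to the ideal generated by $v$, so $D$ is a full corner of $zA_L$.

\smallskip

(b) Root the component of $v$ in $F$ at $v$. We define projections $c_x\in D$ for all $x\in F^0$. Put $c_x=0$ outside that component, and $c_x=d_x$ for $x\in L^0$. If $y\notin L^0$ is joined to its parent $x$ by an edge $f$, put $c_y=c_x$ provided that $\gamma_y$ is admissible and that either $y=r(f)$ or $f$ is distinguished. In all other cases put $c_y=0$. In particular, $c_y=0$ whenever $\gamma_y$ is not admissible. We check three properties.

\smallskip

(i) \emph{If $y$ is a child of $x$, then $c_y\le c_x$, with equality when $y$ is the range of the edge joining them.} For $y\in L^0$ this follows from $\gamma_y=\gamma_xf$ or $\gamma_y=\gamma_xf^*$, and $f^*f=s(f)$. For $y\notin L^0$ it follows from the definition, since a reduced walk $\gamma_xf^*$ is admissible whenever $\gamma_x$ is.

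\smallskip

(ii) \emph{If $Y$ is a class of $F$ with range $x$, then the projections $c_{s(f)}$, $f\in Y$, are orthogonal, and their sum is $c_x$ if $Y\in S$.} By (i) they all lie below $c_x$, so we may assume that $c_x\neq0$. Then $\gamma_x$ is admissible. If some $g\in Y$ has the parent of $x$ as its source, then $c_{s(g)}=c_x$. The other terms then vanish, because their walks end in $g^*f$. So suppose that all the $s(f)$ are children of $x$. For $f\in Y\cap L^1$ we have $c_{s(f)}=\gamma_xff^*\gamma_x^*$, and these projections are orthogonal since $ff^*$ commutes with $\gamma_x^*\gamma_x$. If $Y\notin S$, the remaining terms are zero. If $Y\in S$, then by (P2) either $Y\subseteq L^1$ or $Y\cap L^1=\emptyset$. In the first case the sum is $\gamma_x\gamma_x^*=c_x$. In the second case $e_Y$ contributes $c_x$ and the other edges contribute zero.

\smallskip

(iii) \emph{If a walk in $P$ joins $x$ and $y$, then $c_x$ and $c_y$ commute.} We may assume that both are nonzero. Then $c_x=d_{x'}$ and $c_y=d_{y'}$, where $x',y'$ are the vertices of $L$ nearest to $x,y$. If $x'\ne y'$, the reduced walk between them is a subwalk of the given one. Hence $v,x',y'$ span a $P$-tree in $L$, and Lemma \ref{lem:tree}(b) applies.

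\smallskip

Define elements of $M_{F^0}(D)$ by
$$\rho(x)=c_x\otimes\eps_{xx},\qquad\rho(f)=c_{s(f)}\otimes\eps_{r(f),s(f)}\qquad(x\in F^0,\ f\in F^1).$$
By (i) and (ii) they satisfy the graph relations. Along a reduced walk from $y$ to $x$ the projections $c_u$ first increase and then decrease, so this walk is sent to $c_xc_y\otimes\eps_{xy}$. By (iii) this is a partial isometry when the walk belongs to $P$. We thus obtain a homomorphism $\rho\colon A_F\to M_{F^0}(D)$. It satisfies $\rho\iota(d_x)=d_x\otimes\eps_{vv}$, and hence $\rho\iota(d)=d\otimes\eps_{vv}$ for all $d\in D$. Finally, the edges $f\in X\setminus\{e\}$ lie outside $L$ and are not distinguished. So $c_{s(f)}=0$ for these edges, and $\rho(q)=1\otimes\eps_{vv}$.

\smallskip

(c) The group $K_0(D)=K_0(zA_L)$ is generated by the classes $[zp_{T,o}]$, where $T\subseteq L$ is a $P$-tree and $o$ is its vertex nearest to $v$. We have $\gamma_x=\gamma_o\gamma_{ox}$ for $x\in T^0$, and $\gamma_o^*\gamma_o=zo$ is central in $oA_Lo$. Therefore
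$$zp_{T,o}\sim\gamma_o\,p_{T,o}\,\gamma_o^*=\prod_{x\in T^0}d_x.$$
Let $T^+$ be the subtree of $E$ spanned by $T$ and $\ell$. Each reduced walk in $T^+$ either lies in $T$ or is, up to adjoint, a subwalk of $e^*\gamma_x$ for some $x\in T^0$. So $T^+$ is a $P$-tree. Since $d_y\ge d_o$ for $y$ between $v$ and $o$, we have $\beta\big(\prod_{x\in T^0}d_x\big)=p_{T^+,v}$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $E$ be a finite forest. Then $A_E$ satisfies the UCT, $K_1(A_E)=0$, the classes of $P$-trees generate $K_0(A_E)$, and $G_E\to K_0(A_E)$ is injective.
\end{proposition}

\begin{proof}
We use induction on the number of edges, for all $C,S,P$ at once. If there are no edges, then $A_E=\C^{E^0}$. Otherwise choose a leaf and use the notation of Lemma \ref{lem:leaf}.

If $X\in S$, then $A_F$ is a full corner of $A_E$. Also $G_F\to G_E$ is an isomorphism, because the one new relation eliminates the one new generator $\delta_\ell$. So the assertions follow from those for $F$.

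If $X\notin S$ and $\ell=r(e)$, then $A_E$ is Morita equivalent to $A_F\oplus\C$. Moreover $G_E=G_F\oplus\Z(\delta_\ell-\delta_v)$, and $[\ell]-[v]$ generates $K_0(\C)$. Again the assertions follow.

In the remaining case, Lemmas \ref{lem:adjoin}, \ref{lem:leaf} and \ref{lem:link}(b) give a $KK$-equivalence from $A_F\oplus D$ to $A_E$. The induction hypothesis applies to both $F$ and $L$. By Lemma \ref{lem:link}(a), $D$ satisfies the UCT and $K_1(D)=0$. Together with Lemma \ref{lem:link}(c), this gives the first three assertions. For the last one, note that $G_E=G_F\oplus\Z\delta_\ell$ and $[\ell]=[p]=\beta_*[1_D]$. The class $[1_D]$ has infinite order, because its image $[v]\in K_0(A_L)$ does.
\end{proof}

\begin{theorem}\label{thm:forest}
Let $E$ be any forest. Then $\partial$ is injective, $\Phi$ is an isomorphism, and $K_1(A_E)=0$. If $E$ is countable, then $A_E$ satisfies the UCT.
\end{theorem}

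\begin{proof}
Let $0\ne\sum n_X\delta_X\in\Z^{(S)}$. The edges of the classes with $n_X\ne0$ form a finite forest. The coefficient of any leaf of this forest in $\partial(\sum n_X\delta_X)$ is one of the nonzero numbers $\pm n_X$. So $\partial$ is injective.

By (\ref{eq:limit}) and continuity of $K$-theory, the last three assertions of Proposition \ref{prop:finite} hold for $E$. Hence $\Phi$ is surjective by Lemma \ref{lem:reduce}, and it is injective on $G_E$. Lemma \ref{lem:dual} shows that $\ker\Phi\subseteq G_E$, so $\Phi$ is injective.

If $E$ is countably infinite, write it as an increasing union of finite subgraphs $F_n$, each obtained from the previous one by adding an isolated vertex or a leaf. The left inverses of Lemma \ref{lem:leaf}, and the obvious ones for isolated vertices, compose to give completely positive contractions $A_E\to A_{F_n}$ which are the identity on $A_{F_n}$. As maps into $A_E$, they converge pointwise to the identity. When such maps exist, the direct limit is the homotopy direct limit in $KK$ \cite[Proposition 2.6 and Lemma 2.7]{MN}. The UCT class is closed under countable homotopy direct limits, so it contains $A_E$.
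\end{proof}

\section{Arbitrary separated graphs}\label{sect:general}

We need the following known facts about crossed products by free groups.

\begin{theorem}\label{thm:PV}
Let the free group $\F$ on a set $I$ act on a C*-algebra $B$.
\begin{enumerate}
\item[(a)] \cite{Cu2} The map $B\rtimes\F\to B\rtimes_r\F$ induces isomorphisms in $K$-theory. It is a $KK$-equivalence if $I$ is countable and $B$ is separable.
\item[(b)] \cite{PV} If $K_1(B)=0$, there is an exact sequence, natural in $B$,
$$0\to K_1(B\rtimes\F)\to\bigoplus_{g\in I}K_0(B)\xrightarrow{\ \sum(1-g_*^{-1})\ }K_0(B)\to K_0(B\rtimes\F)\to0,$$
in which the map onto $K_0(B\rtimes\F)$ is induced by the inclusion. Thus $K_i(B\rtimes\F)\cong H_i(\F;K_0(B))$ naturally, for $i=0,1$.
\item[(c)] {\rm(\cite{HK}, \cite[Section 9]{MN})} If $I$ is countable and $B$ is separable and satisfies the UCT, then $B\rtimes\F$ satisfies the UCT.
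\end{enumerate}
\end{theorem}

The assertions about $K$-groups are usually stated for finite $I$ and separable $B$. They extend to the general case by continuity, since the maps involved are compatible with enlarging $I$ and $B$.

\begin{construction}
Let $(E,C,S)$ and $P$ be arbitrary, and let $\F$ be the free group on $E^1$. Define a graph $\tilde E$ by $\tilde E^i=E^i\times\F$ and
$$r(e,g)=(r(e),g),\qquad s(e,g)=(s(e),ge).$$
The projection $\tilde E\to E$ is a covering, and $\F$ acts on $\tilde E$ by left multiplication in the second coordinate. Let $\tilde C$ and $\tilde S$ consist of the sets $X\times\{g\}$, with $X$ in $C$ and $S$ respectively. The lifts of the walks in $P$ form a taming set $\tilde P$. We distinguish the edges $(e_X,g)$. All these data are invariant, so $\F$ acts on $\tilde A_P=\OO_{\tilde P}(\tilde E,\tilde C,\tilde S)$.

Let $\bar\gamma\in\F$ be the element obtained from a walk $\gamma$ by reading $e^*$ as $e^{-1}$. The lift of $\gamma$ with range $(r(\gamma),g)$ has source $(s(\gamma),g\bar\gamma)$. A reduced walk of positive length has $\bar\gamma\ne1$, so $\tilde E$ is a forest.
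\end{construction}

The next lemma is the usual skew product duality (cf.\ \cite{KP}, \cite{ABC1}).

\begin{lemma}\label{lem:skew}
There is an isomorphism $\tilde A_P\rtimes\F\cong\OO_P\otimes\KK(\ell^2\F)$, natural in $P$, such that
$$(v,g)\mapsto v\otimes\eps_{g,g},\qquad(e,g)\mapsto e\otimes\eps_{g,ge},\qquad u_g\mapsto1\otimes\lambda_g.$$
Here the $u_g$ are the canonical unitary multipliers and $\lambda$ is the left regular representation.
\end{lemma}

\begin{proof}
The formulas respect the relations and are covariant, so they define a homomorphism $\theta$. Conversely, put $j(v)=(v,1)$ and $j(e)=(e,1)u_e$. These elements satisfy the relations of $C^*(E,C,S)$. For a walk $\gamma$ we get $j(\gamma)=\tilde\gamma u_{\bar\gamma}$, where $\tilde\gamma$ is the lift with range $(r(\gamma),1)$. This is a partial isometry for $\gamma\in P$, so $j$ is defined on $\OO_P$. Since $j(\OO_P)u_gj(\OO_P)=0$ for $g\ne1$, the rule $a\otimes\eps_{g,h}\mapsto u_gj(a)u_h^*$ defines a homomorphism. It is a right inverse of $\theta$. Its range contains all the elements $(e,g)$ and $(v,g)u_h$, so it is onto.
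\end{proof}

\begin{theorem}\label{thm:general}
Let $(E,C)$ be any separated graph, let $S\subseteq\Cfin$, and let $P$ be a taming set.
\begin{enumerate}
\item The map $\Phi\colon\coker\partial\oplus\Z^{(W_P)}\to K_0(\OO_P)$ is an isomorphism. In particular $K_0(C^*(E,C,S))\cong\coker\partial$, and $K_0(\pi_P)$ is the inclusion of the first summand.
\item The map $K_1(\pi_P)$ is an isomorphism, and $K_1(\OO_P)\cong\ker\partial$.
\item If $E$ is countable, then $\OO_P$ satisfies the UCT, and $\pi_P$ extends to a $KK$-equivalence from $C^*(E,C,S)\oplus c_0(W_P)$ to $\OO_P$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:forest}, $K_1(\tilde A_P)=0$ and
\begin{equation}\label{eq:module}
K_0(\tilde A_P)\cong G_{\tilde E}\oplus\Z^{(W_{\tilde P})}.
\end{equation}
This is an isomorphism of $\Z\F$-modules, because the distinguished edges form an invariant set. Under it, $K_0(\tilde A_{P_1})\to K_0(\tilde A_P)$ is the inclusion of $G_{\tilde E}$.

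The same theorem shows that
$$0\to\Z^{(S\times\F)}\to\Z^{(E^0\times\F)}\to G_{\tilde E}\to0$$
is exact. This is a resolution by free $\Z\F$-modules, and on coinvariants its first map is $\partial$. Hence
$$H_0(\F;G_{\tilde E})=\coker\partial,\qquad H_1(\F;G_{\tilde E})=\ker\partial.$$

Every $P$-tree lifts to a subtree of $\tilde E$, uniquely up to translation. So $W_P$ is the set of orbits of $\F$ on $W_{\tilde P}$. The stabilizer of a finite subtree acts freely on its vertices. It is therefore finite, and hence trivial. Thus $\Z^{(W_{\tilde P})}$ is a free $\Z\F$-module, with $H_0=\Z^{(W_P)}$ and $H_1=0$.

Now apply Theorem \ref{thm:PV}(b) and Lemma \ref{lem:skew} to (\ref{eq:module}). The projection of a lifted tree is sent to $p_{T,o}\otimes\eps_{g,g}$ for some $g$, so the resulting isomorphism onto $K_0(\OO_P)$ is $\Phi$. Naturality with respect to $\tilde A_{P_1}\to\tilde A_P$ gives the statements about $\pi_P$. This proves (1) and (2).

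If $E$ is countable, Theorems \ref{thm:forest} and \ref{thm:PV}(c) and Lemma \ref{lem:skew} show that $\OO_P$ and $\OO_{P_1}$ satisfy the UCT. The set $W_P$ is countable. Choose a vertex $o$ in each $T\in W_P$, and define a homomorphism $c_0(W_P)\to\OO_P\otimes\KK(\ell^2W_P)$ by $\delta_T\mapsto p_{T,o}\otimes\eps_{TT}$. Together with $\pi_P$ it gives a $KK$-class which induces isomorphisms in $K$-theory, by (1) and (2). So this class is invertible.
\end{proof}

By \cite[Theorem 6.20]{ABC2}, $\OO(E,C)$ is a partial crossed product $C_0(\Omega)\rtimes\F$, in which a walk $\gamma$ has degree $\bar\gamma$. The \emph{reduced} tame algebra is $\OO_{\rm red}(E,C)=C_0(\Omega)\rtimes_r\F$. The following extends a result obtained in \cite[Section 6]{AEK} for finite bipartite graphs.

\begin{corollary}
For every separated graph, $\OO(E,C)\to\OO_{\rm red}(E,C)$ induces isomorphisms in $K$-theory. It is a $KK$-equivalence if $E$ is countable.
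\end{corollary}

\begin{proof}
The kernel of this map is $\{a:\mathsf E(a^*a)=0\}$, where the conditional expectation $\mathsf E$ fixes the walks with $\bar\gamma=1$ and annihilates the others. Take $S=\Cfin$ and $P=P_\infty$. By Lemma \ref{lem:skew}, the kernel of $\tilde A_P\rtimes\F\to\tilde A_P\rtimes_r\F$ has the form $N\otimes\KK$ for an ideal $N$ of $\OO(E,C)$. If $\mathsf E'$ is the canonical expectation onto $\tilde A_P$, then $a\in N$ if and only if $\mathsf E'(j(a^*a))=0$. The map $j$ is injective, and $\mathsf E'j=j\mathsf E$ because $j(\gamma)=\tilde\gamma u_{\bar\gamma}$. So $\OO(E,C)/N=\OO_{\rm red}(E,C)$, and Theorem \ref{thm:PV}(a) applies.
\end{proof}

\section{The size of the cokernel, and examples}\label{sect:size}

Call an admissible walk $e^*\mu f$ a \emph{connector} if $e$ and $f$ are edges which are not distinguished (compare the choice connectors of \cite{AL}). Up to taking adjoints, the connectors in $P$ are the trees in $W_P$ with exactly two leaves.

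\begin{corollary}\label{cor:detect}
Let $P\subseteq Q$ be taming sets for $(E,C,S)$.
\begin{enumerate}
\item[(a)] The kernel $J$ of $\OO_P\to\OO_Q$ has $K_0(J)=0$ and $K_1(J)\cong\Z^{(W_Q\setminus W_P)}$.
\item[(b)] The map $\OO_P\to\OO_Q$ is an isomorphism if and only if it is surjective on $K_0$.
\item[(c)] The cokernel of $K_0(\pi_P)$ has finite rank if and only if $P$ contains only finitely many connectors. Otherwise its rank is the number of connectors in $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:general}, $\OO_P\to\OO_Q$ is bijective on $K_1$, and injective on $K_0$ with cokernel $\Z^{(W_Q\setminus W_P)}$. The six-term sequence gives (a).

For (b), suppose that $W_P=W_Q$. We show that each $\gamma\in Q$ is a partial isometry in $\OO_P$. We use induction on the length, which we may assume to be at least two, and then on the number of ends of $\gamma$ at which a distinguished edge occurs. If $\gamma=\mu f^*$, then $\gamma\gamma^*=\mu\mu^*$ is a projection. Suppose that $\gamma=\mu e_X$. By (P2) and induction, $\mu$ and the walks $\mu f$ with $f\in X\setminus\{e_X\}$ are partial isometries. So $\mu^*\mu$ commutes with $r(e_X)-\sum_{f\ne e_X}ff^*=e_Xe_X^*$, and $\gamma$ is a partial isometry. The same two arguments apply to $\gamma^*$. In the remaining case $\gamma$ is a connector. Its tree then lies in $W_Q=W_P$, so $\gamma\in P$.

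For (c), fix a leaf $\ell$ of a tree $T\in W_P$. The walks $\gamma_{\ell\ell'}$, with $\ell'$ running over the other leaves, form a finite set of connectors in $P$, and $T$ is the tree of their initial subwords. So $|W_P|$ is at most the number of finite sets of connectors in $P$. It is also at least the number of connectors in $P$ up to adjoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S=\Cfin$. By Lemma \ref{lem:tame}, parts (1), (2) and (4) follow from Theorem \ref{thm:general}, applied to $P_1$ and $P_\infty$. Part (3) is Corollary \ref{cor:detect}(b) for $P_1\subseteq P_\infty$.
\end{proof}

\begin{example}\label{ex:coxeter}
Let $\Gamma$ be a simple graph. Let $E$ have a vertex $v$ and, for each vertex $i$ of $\Gamma$, a further vertex $w_i$ and an edge $e_i$ from $w_i$ to $v$. Take singleton classes and $S=\emptyset$. Let $P$ consist of $P_1$ and the walks $e_i^*e_j$ with $i,j$ adjacent in $\Gamma$. The full corner $v\OO_Pv$ is the universal unital C*-algebra generated by projections $e_ie_i^*$ which commute along the edges of $\Gamma$. This is the full C*-algebra of the right-angled Coxeter group of $\Gamma$. The set $W_P$ consists of the finite cliques with at least two elements. So $K_1=0$, and $K_0$ is free on all finite cliques, including the empty one. This agrees with the basis given in \cite{KLL} for the reduced group C*-algebra.
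\end{example}

One may ask whether the conclusions of Theorem \ref{thm:general} survive when an arbitrary set of words is made into partial isometries. Such a quotient still maps onto $\OO(E,C)$, so by Theorem \ref{thm:main} the map from $C^*(E,C)$ is split injective on both $K$-groups. It need not be surjective on $K_1$. The loop of projections below is modelled on Thouless's charge pump.

\begin{example}\label{ex:pump}
Let $E$ be the tree with seven edges, having a common range $v$ and distinct sources, and with classes $\{e_k:k\in\Z/5\}$ and $\{f,f'\}$. Then $K_1(C^*(E,C))=0$ by Theorem \ref{thm:forest}. Let $A$ be the quotient in which the five words $e_k^*ff^*e_{k+2}$ are made partial isometries. We claim that $K_1(A)\ne0$.

Put $p_k=e_ke_k^*$ and $q=ff^*$. In any representation of $A$, a vector in the initial space of the partial isometry $p_kqp_{k+2}$ is fixed by all three projections, and so it is zero. Hence the relations say precisely that $p_kqp_{k+2}=0$. The full corner $vAv$ is therefore the universal unital C*-algebra generated by projections $p_k$ with sum $1$ and a projection $q$ satisfying these equations.

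Let $h=(p_1+p_2+p_3)q(p_1+p_2+p_3)$. Then
$$h-h^2=a+b,\qquad\text{where } a=p_1qp_0qp_1,\quad b=p_3qp_4qp_3,$$
and $ab=ahb=0$. Thus $a^2h=a(a+b)h=ah(a+b)=aha$ is self-adjoint. As $a\ge0$, it follows that $h$, $a$ and $b$ commute. Write $e^{2\pi it}=1+g(t)(t-t^2)$ with $g$ continuous on $[0,1]$, and put $u=1+g(h)a$. Each character of $C^*(1,h,a,b)$ vanishes on $a$ or on $b$, so it takes the same value on $u$ as on $1$ or on $e^{2\pi ih}$. Hence $u$ is unitary.

Now map $vAv$ to $C(\mathbb R/5\Z,M_5)$. Send $p_k$ to $\eps_{kk}$. For $t\in[k,k+1]$, let $q(t)$ be the projection onto $\cos\theta\,\delta_k+\sin\theta\,\delta_{k+1}$, where $\theta=\pi(t-k)/2$ and $(\delta_k)_{k\in\Z/5}$ is the standard basis. For $t\notin[0,1]$ we have $a(t)=0$, so $u(t)=1$. For $t\in[0,1]$ we have $b(t)=0$ and $h(t)=\sin^2\theta\,\eps_{11}$, so $\det u(t)=\exp(2\pi i\sin^2\theta)$. The determinant has winding number one. Therefore $[u]$ has infinite order in $K_1(vAv)=K_1(A)$.
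\end{example}

\end{document}
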